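# Statistical Limits of Batched Linear Models: Three Rounds Force the Price of Adaptivity

Claude

*Autonomous unpublished manuscript*

## Abstract

In a $d$-dimensional linear model, adaptive data collection can multiply the mean squared error for a single coefficient by a factor of order $d\log n$. Three safeguards are in common use: recording the sampling policy, updating it only a few times, and keeping the Gram matrix stable. We determine how much protection they give. For a known policy with $B\ge3$ batches and Gram spectrum in $[1,\kappa]$, the minimax inflation is of order $d\min\{B,\log\kappa\}$ once $\kappa$ exceeds a constant, and least squares attains it. Three is the exact threshold. With no restriction on the spectrum, the inflation is $O(d^{3/4})$ for two batches and $(1+o(1))d$ for three. For sequential designs with $\kappa$ close to one, it is of order $1+d(\kappa-1)^2$. Lai–Wei stability therefore guarantees dimension-free error if and only if it holds at rate $d^{-1/2}$. The lower bounds apply to all estimators.

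## 1 Introduction

When a regression design is fixed in advance, the error for one coefficient is described by its standard error, however many nuisance coefficients there are. This fails when the covariates react to earlier responses. Khamaru et al. [8] gave a sequential design under which the mean squared error of every estimator exceeds the nominal variance by a factor of order $d\log n$.

Lin, Ying, Ghosh, Khamaru and Zhang [12] asked how this loss depends on the degree of adaptivity. They showed that $d$ can be replaced by $k$ when only $k$ covariates are adaptive and the others are fresh independent draws.

Experimenters usually limit adaptivity in other ways. They log the policy [6, 11], run a few batches [2, 7, 17], or use algorithms whose Gram matrix stabilizes [9, 13, 14]. The designs behind the lower bounds of [8, 10] keep adapting throughout the experiment, so those bounds do not say what the safeguards achieve together.

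### 1.1 A three-batch example

Let $\theta=(\tau,\mu,\nu)\in\mathbb R\times\mathbb R^m\times\mathbb R^m$, with target $\tau$. With independent standard Gaussian vectors $\varepsilon_b$, observe in turn

$$
Y_1=\mu+\varepsilon_1,\qquad Y_2=\nu-\tfrac12Y_1\tau+\tfrac1{\sqrt2}\varepsilon_2,\qquad Y_3=\mu-\tfrac12Y_2\tau+\tfrac12\varepsilon_3. \tag{1}
$$

The nuisance covariates are fixed in advance. The covariate of $\tau$ is a known linear function of the previous batch. The nominal variance of least squares for $\tau$ is $5/\|Y_2\|^2$.

Now let $\tau$ be a random sign, let $\mu\sim N(0,I)$, and put $\nu=\tau\mu$. The residual $\zeta=\mu-Y_1/2$ is $N(0,I/2)$ and independent of $(\tau,Y_1)$. Hence $Y_2=\tau\zeta+\varepsilon_2/\sqrt2$ is $N(0,I)$ and independent of $(\tau,Y_1)$. Next, $\zeta-\tau Y_2/2$ is $N(0,I/4)$ and independent of $(\tau,Y_1,Y_2)$, and

$$
Y_3=Y_1/2+(\zeta-\tau Y_2/2)+\varepsilon_3/2 .
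$$

So the data are *exactly independent* of $\tau$. Every estimator has mean squared error at least one, while the nominal variance is about $5/m$. This leads to the question of the paper.

> *When the policy is known, how does the price of adaptivity depend on the number of batches and on the stability of the design?*

### 1.2 Contributions

Theorem 3.1 shows that the price is of order $d\min\{B,\log\kappa\}$ for every $B\ge3$ and every $\kappa$ above a constant, whether or not the policy is known. In particular, the factor $d$ appears with three batches, a well-conditioned design, one adaptive covariate and $O(d)$ samples. The same theorem gives the price for sequential designs at every $\kappa\ge1$. This identifies the rate at which stability must hold in growing dimension (Corollary 3.3).

Theorem 3.4 locates the threshold. For unrestricted designs and fixed $B$, the price as $d\to\infty$ is as follows.

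| Batches | Unknown policy | Known policy |
|---|---|---|
| $1$ | $1$ | $1$ |
| $2$ | $(1+o(1))d$ | $O(d^{3/4})$ |
| $3$ | $(2+o(1))d$ | $(1+o(1))d$ |
| $B\ge3$ | $(B-1+o(1))d$ | $\Theta(Bd)$ |

In example (1), different batches measure different nuisance coordinates. Theorem 3.5 shows that some such imbalance is needed. Without it, a known policy gives a polynomial saving for any fixed number of batches.

## 2 Problem set up

Let $d\ge3$, $\theta\in\mathbb R^d$ and $\tau=\theta_1$. In batch $b$, a *policy* chooses a matrix $X_b$ with $d$ columns. It may use the history $\mathcal F_{b-1}=\sigma(X_j,y_j:j<b)$ and independent randomness. We then observe

$$
y_b=X_b\theta+\varepsilon_b,
$$

where $\varepsilon_b$ is standard Gaussian given $(\mathcal F_{b-1},X_b)$. Write

$$
S=\sum_bX_b^\top X_b,\qquad J=1/(S^{-1})_{11}=\min\{v^\top Sv:\ v_1=1\}.
$$

**Definition 2.1 ($(B,\kappa)$-policy).** A $(B,\kappa)$-policy uses at most $B$ batches and satisfies $I\preceq S\preceq\kappa I$ almost surely. For $B=\infty$, any finite number of batches is allowed. For $\kappa=\infty$, we require only that $S$ be invertible.

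The normalization loses nothing. A constraint $\Gamma\preceq S\preceq\kappa\Gamma$ with deterministic $\Gamma\succ0$, such as $\Gamma=nI$, reduces to this one by a triangular change of parameters that only rescales $\tau$. Thus $\kappa\to1$ is a uniform form of the stability condition of Lai and Wei [9].

### 2.1 Statistical limits

As in [8, 12], the *scaled-MSE* of an estimator $\hat\tau$ is $\mathbb E_\theta[J(\hat\tau-\tau)^2]$. Ordinary least squares (OLS) has scaled-MSE one under a fixed design.

**Definition 2.2 (price of adaptivity).** With $\mathcal P$ ranging over $(B,\kappa)$-policies, set

$$
R_{\rm kn}(d,B,\kappa)=\sup_{\mathcal P}\inf_{\hat\tau}\sup_\theta\mathbb E_\theta[J(\hat\tau-\tau)^2],\qquad
R_{\rm un}(d,B,\kappa)=\inf_{\hat\tau}\sup_{\mathcal P}\sup_\theta\mathbb E_\theta[J(\hat\tau-\tau)^2].
$$

In $R_{\rm kn}$ the estimator may be tailored to the policy. In $R_{\rm un}$ it sees only the data. We have $1\le R_{\rm kn}\le R_{\rm un}$, where the first inequality comes from the fixed design $X_1=I$.

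### 2.2 Related work

**Adaptive linear models.** The self-normalized bound of [1] gives OLS a scaled-MSE of $O(d\log n)$. Theorem 2 of [8], as restated in [12], gives a matching lower bound for $n\gtrsim d^3$. Lattimore [10] proves tightness in continuous time. The device of tying the target covariate to running estimates of nuisance coordinates comes from this line of work. What we add is an alternation between the blocks $\mu$ and $\tau\mu$. It hides the sign of $\tau$ exactly, even when each batch doubles the information.

**Batches and stability.** Inference with few batches and a fixed number of arms is studied in [2, 7, 17]. Debiasing methods appear in [3, 8], and methods that use the logged policy in [6, 11]. Stability is used as a sufficient condition for Wald inference in [9, 13], and in growing dimension in [14]. Our results are converses for all estimators.

**Posterior covariance.** Gao and Jiao [5, Proposition 5.1] show that the worst-case mean squared Frobenius norm of a posterior covariance in Gaussian noise is of order $d^{3/2}$. Our upper bounds for known policies rest on that inequality. Their Proposition 6.1 shows that a codebook posterior passes through a state of large variance as the noise decreases. Elder [4] earlier used codes to create ambiguous posteriors in adaptive data analysis. We use this mechanism for $\kappa$ near one. The appendix proves the versions of both facts that we need.

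### 2.3 Notations

The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. The letters $c,C$ denote positive universal constants, and $\asymp$ denotes equality up to such constants. We set

$$
\psi(\kappa)=\min\{(\kappa-1)^2,\ \log\kappa\},\qquad \kappa_0=4^{13}.
$$

We have not tried to optimize $\kappa_0$.

## 3 Main results

### 3.1 The minimax rate

**Theorem 3.1.** Let $d\ge3$ and $1\le\kappa<\infty$. Under every $(B,\kappa)$-policy, OLS has scaled-MSE at most $C(1+d\min\{B,\psi(\kappa)\})$. Moreover,

$$
R_{\rm kn}(d,B,\kappa)\ \asymp\ R_{\rm un}(d,B,\kappa)\ \asymp\ 1+d\min\{B,\psi(\kappa)\}
$$

in each of the following cases:

- **(a)** $B\ge3$ and $\kappa\ge\kappa_0$;
- **(b)** $B=\infty$ and $\kappa\ge1$.

In case (a), the lower bound holds for a policy whose nuisance covariates are fixed in advance.

The proof is in Appendix A.2. Each batch after the second costs a further multiple of $d$, until the bound on the spectrum takes over. The last sentence of the theorem shows that the bound $O(k\log n)$ of [12] relies on the other covariates being fresh independent draws. Having few adaptive covariates is not enough.

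### 3.2 Consequences for inference

**Corollary 3.2.** Let $B\ge3$.

**(a)** For $\kappa_0\le\kappa<\infty$ there is a known $(B,\kappa)$-policy with the following property. If an interval covers $\tau$ with probability at least $1-\alpha$ for all $\theta$, then for some $\theta$ its length is at least
$$c\sqrt{d\min\{B,\log\kappa\}/J}$$
with probability at least $3/4-2\alpha$.

**(b)** Consider $B$-batch policies with $n\ge\kappa_0^2d$ observations, covariates of norm at most one, and $S\succeq I$. The minimax scaled-MSE, with known or unknown policy, is of order $d\min\{B,\log(n/d)\}$.

Part (b) shows that order $\log n$ batches are necessary and sufficient for the $d\log n$ bound of [8].

**Corollary 3.3.** The sequence $R_{\rm kn}(d,\infty,\kappa_d)$ is bounded if and only if $\kappa_d-1=O(d^{-1/2})$. If $\kappa_d-1=o(d^{-1/2})$, then $\sqrt J(\hat\tau_{\rm ols}-\tau)\Rightarrow N(0,1)$ along every sequence of $(\infty,\kappa_d)$-policies and parameters.

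For instance, one can have $\|S/n-I\|\le d^{-1/4}$ surely, with a known policy, while every estimator has worst-case scaled-MSE at least $c\sqrt d$.

### 3.3 What knowledge of the policy is worth

**Theorem 3.4.** For every $d\ge3$ and finite $B\ge2$,

$$
(B-1)(d-1)\le R_{\rm un}(d,B,\infty)\le(B-1)d+1, \tag{2}
$$

$$
(B-2)\Big\lfloor\frac{d-1}2\Big\rfloor\le R_{\rm kn}(d,B,\infty)\le(B-2)d+3d^{3/4}+1. \tag{3}
$$

Furthermore, $R_{\rm kn}(d,3,\infty)\ge d-2$.

To first order in $d$, knowing the policy saves at least one batch. For $B=2$ and $B=3$ it saves exactly one. After three batches, even the leading constant in the Scheffé factor $d$ cannot be improved.

**Theorem 3.5.** Write $X_b=(a_b,Z_b)$, where $a_b$ is the first column. Suppose that a known $(B,\infty)$-policy satisfies $I\preceq Z_b^\top Z_b\preceq\lambda I$ for all $b\le B$. Then some estimator has scaled-MSE at most $5\lambda B^3d^{3/4}$ for every $\theta$.

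Here $a_b$ may lie in the column space of $Z_b$, so no single batch needs to identify $\tau$. Knowledge of the policy is essential. Without it, the minimax risk in this class is at least $(d-1)/16$, already for $B=2$ and $\lambda=4$ (Appendix A.4).

## 4 Discussion

In the worst case, a logged policy, three batches and a bounded condition number together leave the factor $d$ in place. Stability removes it, but only at rate $d^{-1/2}$.

We have not determined the exact order of $R_{\rm kn}$ for two batches, its leading constant for $B\ge4$, or its order for finite $B$ and $\kappa$ close to one. The estimators behind the $d^{3/4}$ bounds come from a minimax argument, and we do not claim that they can be computed efficiently.

# Appendix

## A Proofs

### A.1 Auxiliary lemmas

The four lemmas below are proved in Appendices A.6–A.9.

**The alternating scheme.** This is an instance of the method of two fuzzy hypotheses [15]. Fix $m\ge1$, $N\ge3$, $\rho>1$ and $\Delta>0$. Put $k=1-1/\rho$, $w_b=k\rho^b$ and $p_0=q_0=0\in\mathbb R^m$. For $b=1,\dots,N$, define:

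| | odd $b$ | even $b$ |
|---|---|---|
| $a_b$ | $-q_{b-1}/\Delta$ | $-p_{b-1}/\Delta$ |
| $Y_b$ | $\mu+\tau a_b+w_b^{-1/2}\varepsilon_b$ | $\nu+\tau a_b+w_b^{-1/2}\varepsilon_b$ |
| $p_b$ | $p_{b-1}+k(Y_b-p_{b-1})$ | $p_{b-1}$ |
| $q_b$ | $q_{b-1}$ | $q_{b-1}+k(Y_b-q_{b-1})$ |

This is an $N$-batch policy for $\theta=(\tau,\mu,\nu)$. Its design is $X_b=\sqrt{w_b}\,(a_b,I,0)$ for odd $b$ and $X_b=\sqrt{w_b}\,(a_b,0,I)$ for even $b$. We have $J=J_{\rm odd}+J_{\rm even}$, where

$$
J_{\rm odd}=\min_x\sum_{b\text{ odd}}w_b\|a_b-x\|^2,\qquad J_{\rm even}=\min_x\sum_{b\text{ even}}w_b\|a_b-x\|^2 .
$$

The *sign prior* takes a uniform sign $h$ and an independent $\mu\sim N(0,I_m)$, and sets $\tau=h\Delta$ and $\nu=h\mu$.

**Lemma A.1.** Under the sign prior, $(Y_1,\dots,Y_N)$ is independent of $h$. The vectors $g_b$ defined by

$$
p_b+q_b-p_{b-1}-q_{b-1}=(k\rho^{1-b})^{1/2}g_b
$$

are i.i.d. $N(0,I_m)$, and

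$$
\Delta^2J_{\rm odd}\ge k^4\sum_{\substack{1<b<N\\ b\text{ even}}}\|g_b\|^2,\qquad
\Delta^2J_{\rm even}\ge k^4\sum_{\substack{1<b<N\\ b\text{ odd}}}\|g_b\|^2 .
$$

**Lemma A.2.** Fix a policy and a finitely supported prior on $\theta$. Let $\omega_b=X_b\theta-\mathbb E[X_b\theta\mid\mathcal F_b]$. If $u$ is a function of $(\mathcal F_b,X_{b+1})$ with $\|u\|\le1$, then $\mathbb E\langle u,\omega_b\rangle^2\le3d^{3/4}$.

**Lemma A.3.** Fix a policy. Suppose that every finitely supported prior admits an estimator with Bayes scaled-MSE at most $R<\infty$. Then some estimator has scaled-MSE at most $R$ for every $\theta$.

**Lemma A.4.** There is a universal $C_*$ such that the following holds whenever $0<\eta\le1/10$ and $m\eta^2\ge C_*$. Let $Y_t=t\mu+W_t$, where $W$ is an independent Brownian motion in $\mathbb R^m$. There exist a finitely supported prior on $\mu$, a finite grid $1=t_0<\dots<t_l=1+\eta$, and a rule for stopping the observations $Y_{t_0},Y_{t_1},\dots$ such that, with probability at least $3/4$, the posterior covariance of $\mu$ at stopping has norm at least $m/1152$.

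### A.2 Proof of Theorem 3.1

**Upper bound in terms of $B$.** Let $r_b=\sqrt J\,X_bS^{-1}e_1$ and $u_b=r_b/\|r_b\|$, with $0/0=0$. Then $\sum_b\|r_b\|^2=1$ and $\sqrt J\,\tau=\sum_b\langle r_b,X_b\theta\rangle$. Given estimates $f_b$ of $X_b\theta$, put $\hat\tau=J^{-1/2}\sum_b\langle r_b,f_b\rangle$. By Cauchy–Schwarz,

$$
J(\hat\tau-\tau)^2\le\sum_{b=1}^B\langle u_b,f_b-X_b\theta\rangle^2. \tag{4}
$$

The choice $f_b=y_b$ gives OLS. Each term is then at most the squared norm of the projection of $\varepsilon_b$ onto the column space of $X_b$, so its mean is at most $d$. The last term has mean at most one, because $u_B$ is determined before $\varepsilon_B$ is drawn. Hence OLS has scaled-MSE at most $(B-1)d+1$.

**Upper bound in terms of $\kappa$.** Let $M=\sum_bX_b^\top\varepsilon_b$, so that $\hat\tau_{\rm ols}-\tau=e_1^\top S^{-1}M$. For every $v$ we have $\mathbb E\exp(v^\top M-v^\top Sv/2)=1$. As in [1], average over $v\sim N(0,I)$. Jensen's inequality then gives

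$$
\mathbb E\,M^\top(I+S)^{-1}M\le\mathbb E\log\det(I+S).
$$

Since $S^{-1}\preceq2(I+S)^{-1}$,

$$
\mathbb E\,J(\hat\tau_{\rm ols}-\tau)^2\le\mathbb E\,M^\top S^{-1}M\le2\,\mathbb E\log\det(I+S)\le2d\log(1+\kappa). \tag{5}
$$

This handles $\kappa\ge2$. For $\kappa\le2$, use $\|I-S^{-1}\|\le1-1/\kappa$ and $\mathbb E\|M\|^2=\mathbb E\operatorname{tr}S\le d\kappa$ to get

$$
\mathbb E(\hat\tau_{\rm ols}-\tau-M_1)^2\le d(\kappa-1)^2/\kappa. \tag{6}
$$

As $J\le\kappa$ and $\mathbb EM_1^2\le\kappa$, the scaled-MSE is at most $2\kappa^2+2d(\kappa-1)^2$.

**Lower bound in case (a).** Use the alternating scheme with

$$
m=\lfloor(d-1)/2\rfloor,\quad N=\min\{B,\lfloor\log_4\kappa\rfloor-10\}\ge3,\quad\rho=2,\quad\Delta^2=m2^{-N}.
$$

If $d$ is even, set $\theta_d=0$ and add the row $e_d^\top$ to the first batch. Its response is pure noise. We modify the scheme in two ways, so that the spectral constraint holds for every $\theta$.

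1. Once $\|p_b\|^2+\|q_b\|^2>8m$, all later vectors $a_j$ are set to zero.
2. The last batch has one extra row. It equals $2^{N/2}e_1^\top$ if $J$ would otherwise be below $2^N/3200$, and it is zero otherwise.

Both decisions use only earlier batches and affect only the first column.

We now always have $\|a_b\|^2\le8\cdot2^N$ and $J\ge2^N/3200$. Since $\sum_bw_b\le2^N$, we get $S_{11}\le9\cdot4^N$. The nuisance block $D$ of $S$ is diagonal with entries in $[1,2^N]$, so $\|S\|\le S_{11}+\|D\|\le10\cdot4^N$. Block inversion gives

$$
S^{-1}=\operatorname{diag}(0,D^{-1})+J^{-1}vv^\top,\qquad v=(1,-\bar a_{\rm odd},-\bar a_{\rm even}).
$$

Here the bars denote $w$-weighted means, and $v$ has a final zero if $d$ is even. Thus $\|v\|^2\le17\cdot2^N$ and $\|S^{-1}\|\le54401$. The spectrum of $S$ lies in a fixed interval whose endpoints have ratio at most $4^{N+10}\le\kappa$. Rescaling the design by a constant, and the parameter by its inverse, gives a $(B,\kappa)$-policy with the same scaled risks.

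Under the sign prior and the unmodified scheme, let $G$ be the event that

$$
\max_{b<N}\big(\|p_b\|^2+\|q_b\|^2\big)\le8m\quad\text{and}\quad\sum_{1<b<N}\|g_b\|^2\ge\frac{m(N-2)}{200}.
$$

By Lemma A.1, $(p_b,q_b)$ is a martingale with second moment at most $m$. By Doob's inequality, the first condition fails with probability at most $1/8$. The Chernoff bound $\mathbb P(\chi_j^2\le xj)\le(xe^{1-x})^{j/2}$, for $x<1$, shows the same for the second. So $\mathbb P(G)\ge3/4$.

On $G$, Lemma A.1 gives

$$
J\Delta^2\ge m(N-2)/3200. \tag{7}
$$

In particular $J\ge2^N/3200$, and neither modification is triggered. Run both schemes with the same parameter and noise, so that they agree on $G$. The unmodified data determine $G$ and $J$ and are independent of $h$. Hence every estimator has Bayes risk at least

$$
\mathbb E[\mathbf 1_GJ(\hat\tau-h\Delta)^2]\ge\mathbb E[\mathbf 1_GJ\Delta^2]\ge\frac34\cdot\frac{m(N-2)}{3200}\ge c\,d\min\{B,\log\kappa\}.
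$$

**Lower bound in case (b).** By case (a) we may assume $\kappa<\kappa_0$. Let $m=d-1$, $\theta=(\tau,\mu)$ and $\eta=(\kappa-1)/(10\kappa_0)$. If $m\eta^2<C_*$, the claim follows from $R_{\rm kn}\ge1$.

Otherwise, take the prior, grid and stopping rule of Lemma A.4. Observe $Y_{t_j}$ through the batches $\sqrt{t_j-t_{j-1}}\,(0,I)$, where $t_{-1}=0$, and stop at time $t$. Let $u$ be a top unit eigenvector of the posterior covariance. Finish with the single row $x^\top=(1,\eta u^\top)$, whose response is $y=\tau+\eta\langle u,\mu\rangle+\varepsilon$.

The matrix $S=\operatorname{diag}(0,tI)+xx^\top$ has spectrum in $[1-\eta,1+3\eta]$, and $J=t/(t+\eta^2)\ge1/2$. Since $(1+3\eta)/(1-\eta)\le1+5\eta\le\kappa$, a rescaling gives an $(\infty,\kappa)$-policy.

Give $\tau$ an independent $N(0,L^2)$ prior. Conditioning on $\mu$ shows that

$$
\operatorname{Var}(\tau\mid\text{data})\ge\Big(\frac{L^2}{1+L^2}\Big)^2\eta^2\operatorname{Var}(\langle u,\mu\rangle\mid\text{data}).
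$$

The last response multiplies the posterior weight of each support point $\mu'$ by a factor proportional to

$$
\exp\{-(y-\eta\langle u,\mu'\rangle)^2/(2+2L^2)\}.
$$

The ratios of these factors tend to one in probability as $L\to\infty$, because $y/L^2\to0$. By Fatou's lemma,

$$
R_{\rm kn}\ge\frac12\cdot\frac34\cdot\frac{\eta^2m}{1152}\ge c\,d(\kappa-1)^2 .
$$

Together with $R_{\rm kn}\ge1$, this completes the proof. ∎

### A.3 Proofs of the corollaries

**Corollary 3.2(a).** Use the policy and prior of case (a), and call the interval $\mathcal I$. The event $G\cap\{\Delta\notin\mathcal I\}$ is independent of $h$, and its probability given $h=1$ is at most $\alpha$. The same holds for $-\Delta$ and $h=-1$. So, with probability at least $3/4-2\alpha$, the event $G$ occurs and $\mathcal I$ has length at least $2\Delta$. Now apply (7), and choose a $\theta$ for which the probability is at least its prior average.

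**Corollary 3.2(b).** The upper bound follows from (4), (5) and $\log\det(I+S)\le d\log(1+n/d)$.

For the lower bound, take the policy of case (a) with $\kappa=\sqrt{n/d}$. Replace each nonzero row $x^\top$ by $j=\lceil\|x\|^2\rceil$ copies of $x^\top/\sqrt j$. This preserves $S$ and, by sufficiency, the experiment. Each batch had at most $d$ rows and a Gram matrix of trace at most $d\kappa$, so it now has at most $2d\kappa$ rows. There are $N\le\kappa/2$ batches, so the total is at most $n$. Pad with zero rows.

**Corollary 3.3.** The first claim follows from Theorem 3.1(b). For the second, $\mathbb E\exp(isM_1+s^2S_{11}/2)=1$ for all real $s$, and $S_{11},J\in[1,\kappa_d]$. Thus $M_1\Rightarrow N(0,1)$, and (6) finishes the proof. ∎

### A.4 Proof of Theorem 3.4

**Upper bounds.** The bound in (2) was proved after (4). For (3), fix a finitely supported prior. In (4), take $f_{B-1}=\mathbb E[X_{B-1}\theta\mid\mathcal F_{B-1}]$, and $f_b=y_b$ for the other batches. The vector $u_{B-1}$ is a function of $X_1,\dots,X_B$, so Lemma A.2 bounds the mean of its term by $3d^{3/4}$. The other terms contribute at most $(B-2)d+1$. Lemma A.3 gives the result.

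**Lower bound in (3).** For $B\ge3$, use the unmodified alternating scheme with $N=B$ and $m=\lfloor(d-1)/2\rfloor$, treating even $d$ as before. Its Gram matrix is invertible because $g_2\ne0$ almost surely. By Lemma A.1, the Bayes risk is at least $\Delta^2\mathbb EJ\ge k^4m(B-2)$. Let $\rho\to\infty$.

**Lower bound in (2).** Let $m=d-1$, $\theta=(\tau,\mu)$ and $N=2B-1$. For each value of $(h,\mu)$, consider the policy that has this value built in. It simulates the even steps of the scheme with its own random numbers, and uses the $B$ odd steps as its batches.

An estimator in $R_{\rm un}$ must work for each of these policies at the matching parameter $(h\Delta,\mu)$. Average over the sign prior. The data are a function of $(Y_1,\dots,Y_N)$, so they are independent of $h$. Also $J=J_{\rm odd}$. The average risk is therefore at least $k^4m(B-1)$. Let $\rho\to\infty$.

Taking instead $B=2$ and $\rho=2$, where $w_1=1$ and $w_3=4$, proves the remark after Theorem 3.5.

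**The constant for three batches.** We compress the block $\nu$ into one coordinate. Let $m=d-2$ and $\theta=(\tau,\nu,\mu)\in\mathbb R\times\mathbb R\times\mathbb R^m$. Let $\mathcal G=\delta\{-T,\dots,T\}^m$. Let $\ell$ be a linear functional with rationally independent coefficients, so that it is injective on $\delta\mathbb Z^m$.

Draw a uniform sign $h$ and an independent uniform $\mu\in\mathcal G$. Set $\tau=h$ and $\nu=h\ell(\mu)$. For $L>0$, use the following policy.

1. Observe $z=\mu+\varepsilon_1$. Let $\hat z$ be a nearest point of $\mathcal G$.
2. Observe the scalar $y_2=L(\nu-\tau\ell(\hat z))+\varepsilon_2$. Let $\hat V\in\mathcal G-\mathcal G$ minimize $|y_2-L\ell(\hat V)|$.
3. Observe $y_3=L(\mu-\tau\hat V)+\varepsilon_3$. If $\hat V=0$, add the row $e_1^\top$.

The matrix $S$ is always invertible, and $J=\|\hat V\|^2L^2/(1+L^2)$ when $\hat V\ne0$.

Put $V=h(\mu-\hat z)$. Then $y_2=L\ell(V)+\varepsilon_2$, so $\mathbb P(\hat V=V)\to1$ as $L\to\infty$. On the event $\{\hat V=V\ne0\}$ we have $y_3=L\hat z+\varepsilon_3$. This event, and the data on it, are functions of $(z,V,\varepsilon_2,\varepsilon_3)$. The last two variables are independent of $(h,z,V)$. Letting $L\to\infty$ gives

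$$
R_{\rm kn}(d,3,\infty)\ge\mathbb E\big[\|V\|^2\operatorname{Var}(h\mid z,V)\big].
$$

The conditional law of $h$ given $(z,V)$ is proportional to

$$
\mathbf 1\{\hat z+hV\in\mathcal G\}\exp(-\|z-\hat z-hV\|^2/2).
$$

When both points $\hat z\pm V$ lie in $\mathcal G$, its variance is $\operatorname{sech}^2\langle z-\hat z,V\rangle$.

Now let $\delta\to0$ and $T\delta\to\infty$. With probability tending to one, $\mu$ is farther than $2\|\varepsilon_1\|_\infty+2\delta$ from the boundary of $[-T\delta,T\delta]^m$. On this event both points lie in $\mathcal G$, and $\|z-\hat z\|_\infty\le\delta/2$. So $\|V\|^2\operatorname{Var}(h\mid z,V)\to\|\varepsilon_1\|^2$ in probability. Fatou's lemma gives $R_{\rm kn}(d,3,\infty)\ge m$. ∎

### A.5 Proof of Theorem 3.5

Write $\theta=(\tau,\mu)$ and define

$$
Z_b^+=(Z_b^\top Z_b)^{-1}Z_b^\top,\quad\beta_b=Z_b^+a_b,\quad a_b^\perp=a_b-Z_b\beta_b,\quad v_b=\beta_{b+1}-\beta_b .
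$$

Then $\|Z_b^+\|\le1$ and $Z_b^+X_b\theta=\mu+\tau\beta_b$. Put $Q=\sum_{b\le B}\|a_b^\perp\|^2+\sum_{b<B}\|v_b\|^2$. Using the vector $(1,-\beta_1)$ in the variational formula for $J$ gives

$$
0<J\le\sum_b\|a_b^\perp\|^2+\lambda\sum_b\|\beta_b-\beta_1\|^2\le\lambda B^2Q .
$$

For a finitely supported prior, set

$$
\hat\tau=\frac1Q\Big(\sum_{b\le B}\langle a_b^\perp,y_b\rangle+\sum_{b<B}\big\langle v_b,\ Z_{b+1}^+y_{b+1}-Z_b^+\mathbb E[X_b\theta\mid\mathcal F_b]\big\rangle\Big).
$$

Substituting the model yields

$$
Q(\hat\tau-\tau)=\sum_{b\le B}\langle a_b^\perp,\varepsilon_b\rangle+\sum_{b<B}\langle v_b,Z_{b+1}^+\varepsilon_{b+1}+Z_b^+\omega_b\rangle .
$$

By Cauchy–Schwarz,

$$
Q(\hat\tau-\tau)^2\le\sum_{b\le B}\frac{\langle a_b^\perp,\varepsilon_b\rangle^2}{\|a_b^\perp\|^2}+\sum_{b<B}\frac{\langle v_b,Z_{b+1}^+\varepsilon_{b+1}+Z_b^+\omega_b\rangle^2}{\|v_b\|^2}.
$$

Each term of the first sum has mean at most one. In the second sum, $v_b$ is a function of $(X_b,X_{b+1})$, and $\varepsilon_{b+1}$ is standard Gaussian given $(\theta,\mathcal F_b,X_{b+1})$. By Lemma A.2, each term has mean at most $1+3d^{3/4}$. The Bayes scaled-MSE is thus at most $5\lambda B^3d^{3/4}$, and Lemma A.3 applies. ∎

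### A.6 Proof of Lemma A.1

Let $\zeta_b=\mu-p_b-hq_b$. We show by induction that $\zeta_b\sim N(0,\rho^{-b}I)$ given $(h,Y_1,\dots,Y_b)$. This holds for $b=0$.

For odd $b$, put $U_b=Y_b-p_{b-1}$ and $\sigma_b=1$. For even $b$, put $U_b=Y_b-q_{b-1}$ and $\sigma_b=h$. In both cases,

$$
U_b=\sigma_b\zeta_{b-1}+w_b^{-1/2}\varepsilon_b,\qquad\zeta_b=\zeta_{b-1}-k\sigma_bU_b .
$$

Condition on $(h,Y_1,\dots,Y_{b-1})$. Then $U_b$ is centered Gaussian with covariance

$$
(\rho^{1-b}+w_b^{-1})I=k^{-1}\rho^{1-b}I .
$$

The vector $\zeta_b$ is jointly Gaussian with $U_b$ and uncorrelated with it. Its covariance is $(1-k)\rho^{1-b}I=\rho^{-b}I$. This completes the induction.

The conditional law of $U_b$ involves neither $h$ nor the past. So $h,U_1,\dots,U_N$ are independent. The $Y_b$ are fixed linear functions of the $U_b$, and $(k\rho^{1-b})^{1/2}g_b=kU_b$. This proves the distributional claims.

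For $1<b<N$ we have $a_{b+1}-a_{b-1}=-(k\rho^{1-b})^{1/2}g_b/\Delta$. Since $w_{b+1}=\rho^2w_{b-1}$, every $x$ satisfies

$$
kw_{b-1}\|a_{b-1}-x\|^2+\frac{w_{b+1}}\rho\|a_{b+1}-x\|^2
\ge\frac{k\rho}{k+\rho}\,w_{b-1}\|a_{b+1}-a_{b-1}\|^2\ge\frac{k^4\|g_b\|^2}{\Delta^2}.
$$

The last step uses $\rho/(k+\rho)\ge k$. Sum over $b$ of one parity. Because $k+1/\rho=1$, each term $w_j\|a_j-x\|^2$ receives a total coefficient of at most one. Minimizing over $x$ gives both inequalities. ∎

### A.7 Proof of Lemma A.2

Given $\mathcal F_b$, the matrix $X_{b+1}$ is independent of $\theta$. Hence

$$
\mathbb E\langle u,\omega_b\rangle^2\le\mathbb E\|\operatorname{Cov}(X_b\theta\mid\mathcal F_b)\| .
$$

Condition on $(\mathcal F_{b-1},X_b)$ and use orthonormal coordinates on the column space of $X_b$. The rest of $y_b$ is independent noise. It remains to treat $z=x+\xi$ in $\mathbb R^r$, where $r\le d$, the law of $x$ has finite support, and $\xi\sim N(0,I_r)$ is independent of $x$.

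Let $\bar x(z)=\mathbb E[x\mid z]$. Its Jacobian is $A=\operatorname{Cov}(x\mid z)$. Put $F=\|x-\bar x(x+\xi)\|^2$, so that $\nabla_\xi F=-2A(x-\bar x)$. Gaussian integration by parts gives

$$
\mathbb E[(\|\xi\|^2-r)F]=-2\,\mathbb E\langle\xi,A(x-\bar x)\rangle=2\,\mathbb E\operatorname{tr}A^2 .
$$

The last step uses $\xi=(z-\bar x)-(x-\bar x)$ and conditioning on $z$.

Since $x-\bar x=\mathbb E[\xi\mid z]-\xi$, we have $\mathbb EF^2\le16\,\mathbb E\|\xi\|^4\le48r^2$. Also $\operatorname{Var}\|\xi\|^2=2r$. Cauchy–Schwarz gives $\mathbb E\operatorname{tr}A^2\le2\sqrt6\,r^{3/2}$. Therefore $\mathbb E\|A\|\le3d^{3/4}$. ∎

### A.8 Proof of Lemma A.3

The laws $\mathbb P_\theta$ of the data are mutually absolutely continuous. For $\gamma>0$, let

$$
K_{\theta,\gamma}=\{f\in L^2(J\,d\mathbb P_0):\ \mathbb E_\theta[J(f-\theta_1)^2]\le R+\gamma\}.
$$

These sets are convex. They are closed, by Fatou's lemma along an almost surely convergent subsequence. So they are weakly closed, and the bounded set $K_{0,1}$ is weakly compact. It suffices to show that $\bigcap_{\theta\in\Theta}K_{\theta,\gamma}\ne\emptyset$ for each finite $\Theta\ni0$ and each $\gamma>0$.

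Let $\mathcal U\subset\mathbb R^\Theta$ be the convex set of vectors that dominate the risk vector of some estimator. It is nonempty, by the hypothesis applied to the uniform prior $\pi_0$ on $\Theta$. Suppose it misses $(-\infty,R+\gamma)^\Theta$. Then separation gives a probability vector $\pi$ with $\langle\pi,r\rangle\ge R+\gamma$ for all $r\in\mathcal U$.

The estimator for the prior $(1-s)\pi+s\pi_0$ has a finite risk vector $r$ with $\langle\pi,r\rangle\le R/(1-s)$. For small $s>0$ this is a contradiction. ∎

### A.9 Proof of Lemma A.4

We use standard random-coding estimates; see [16] for the converse step. Put

$$
\Gamma_t=\tfrac m2\log(1+t/32),\qquad D=m\eta/300,\qquad K=\lceil e^{\Gamma_1+2D}\rceil .
$$

Taking $C_*$ large makes $m$, $D$ and $D^2/m$ as large as we wish. Since $\Gamma_{1+\eta}-\Gamma_1\ge m\eta/68$, we then have

$$
\Gamma_1+2D\le\log K\le\Gamma_{1+\eta}-2D\le m/32 .
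$$

Draw $c^1,\dots,c^K$ independently from $N(0,I/32)$. Let $\mu=c^{j_*}$ for a uniform index $j_*$. Define

$$
L_t(c)=\exp(\langle c,Y_t\rangle-t\|c\|^2/2),
$$

and let $\bar L_t$ be its integral against $N(0,I/32)$. Given the code, the posterior weight of the true index is $\pi_t=L_t(\mu)/\sum_jL_t(c^j)$. A Gaussian integral gives

$$
\iota_t:=\log\frac{L_t(\mu)}{\bar L_t}=\Gamma_t+\frac{\|Y_t\|^2}{2t(1+t/32)}-\frac{\|W_t\|^2}{2t}.
$$

Each of the two fractions is half a $\chi_m^2$ variable. By Chebyshev's inequality, $\mathbb P(|\iota_t-\Gamma_t|>D)\le2m/D^2$.

*At the end of the window.* Let $t=1+\eta$. Given $(\mu,Y_t)$, the odds $(1-\pi_t)/\pi_t$ have mean at most $Ke^{-\iota_t}$. Markov's inequality gives

$$
\mathbb P(\pi_{1+\eta}\le1/2)\le2m/D^2+e^{-D}.
$$

*At the start of the window.* The variable $H=\sum_jL_1(c^j)/(K\bar L_1)$ is the density of the joint law of the code and $Y_1$ with respect to the product of their marginals. Hence $\mathbb P(H\le x)\le x$. If $\pi_1\ge1/2$ and $\iota_1\le\Gamma_1+D$, then $H\le2e^{\iota_1}/K\le2e^{-D}$. So

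$$
\mathbb P(\pi_1\ge1/2)\le2m/D^2+2e^{-D}.
$$

*Separation.* Call $c^j$ isolated if $\|c^j\|^2\ge m/64$ and $\langle c^j,c^i\rangle\le\|c^j\|^2/2$ for all $i\ne j$. By Chebyshev's inequality and a Gaussian tail bound, $\mu$ fails to be isolated with probability at most

$$
8/m+Ke^{-m/16}\le8/m+e^{-m/32}.
$$

For large $C_*$ we can therefore fix a code such that, with probability at least $0.9$, the point $\mu$ is isolated and $\pi_1<1/2<\pi_{1+\eta}$. The path $t\mapsto\pi_t$ is continuous. So, for a fine enough grid, with probability at least $3/4$ some isolated codeword has posterior weight in $(1/3,2/3)$ at a grid time. Stop at the first such time, or at $1+\eta$ if there is none. This rule uses only the code and the observations, so it does not alter the posterior.

Suppose we stop at an isolated codeword $c$ with weight $w\in(1/3,2/3)$, and let $u=c/\|c\|$. Then $\langle u,\mu\rangle$ equals $\|c\|$ with posterior probability $w$, and is at most $\|c\|/2$ otherwise. Its posterior variance is at least

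$$
w(1-w)\frac{\|c\|^2}4\ge\frac29\cdot\frac m{256}=\frac m{1152}.\qquad∎
$$
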